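# Newforms of odd modular degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all weight 2 newforms on Γ₀(N) with odd modular degree, or odd congruence number, when N is not a power of an odd prime. They are exactly the newforms of elliptic curves with a rational point of order 2 whose conductor lies in an explicit list. This proves a sharpened form of a conjecture of Yazdani, together with its converse. At every level we also show that L(f,1) = 0 forces 2^{dim A_f} to divide the modular degree.

## 1. Introduction

Let f = Σ aₙ(f)qⁿ be a normalized newform of weight 2 on Γ₀(N). Put X = X₀(N) and J = J₀(N). Let A = A_f be the optimal quotient of J attached to f, and let d = dim A. The composite ψ: A^∨ → J → A is a polarization, and the *modular degree* is m_f = √(deg ψ). For d = 1 this is the degree of X → A.

The *congruence number* r_f is the index of S_f ⊕ S_f^⊥ in S₂(Γ₀(N), ℤ). Here S_f consists of the integral forms in the span of the conjugates of f, and S_f^⊥ consists of the integral forms orthogonal to them. By Agashe, Ribet and Stein [ARS],

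(1) if r_f is odd then m_f is odd, and the converse holds if 4 ∤ N.

Throughout, p and ℓ are distinct primes, ω is the number of primes dividing N, and v is the 2-adic valuation with v(2) = 1.

### Previous results

Calegari and Emerton [CE] proved that an elliptic curve of odd modular degree has even analytic rank and at most two odd bad primes.

Yazdani [Y1, Y2] proved that if A is *absolutely simple* and *r_f* is odd, then N is a prime power or has the form pℓ, 4pᵃ or 8pᵃ. He conjectured the same conclusion assuming only that m_f is odd [Y1, Conjecture 1]. He also showed that, with finitely many exceptions, elliptic curves of composite conductor with r_f odd lie in three families [Y2, Theorem 3.8]. He expected the curves in these families to have odd modular degree, but left this open. He observed in tables that m_f and r_f have the same parity for elliptic curves.

For elliptic curves of prime conductor, Stein and Watkins [SW] determined the parity of m_f for Neumann–Setzer curves. Kazalicki and Kohen [KK] showed that odd degree implies rank 0. Together with [Y2], this gives rank 0 for all elliptic curves with r_f odd. Kazalicki and Slijepčević [KS] proved 4 | m_f for prime conductor, positive rank and root number +1.

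Dummigan and Krishnamoorthy [DK] studied the analogue for A_f of Watkins's conjecture, namely that 2^{rank A(ℚ)} divides m_f.

### New results

**Theorem 1.** *Suppose N is not a power of an odd prime. The following are equivalent.*

*(i) m_f is odd.*

*(ii) r_f is odd.*

*(iii) A_f is an elliptic curve with a rational point of order 2, and one of the following holds:*

- *N = 2p with p ≡ 7 (mod 16);*
- *N = 4p with p ≡ 5 (mod 8);*
- *N = pℓ with p ≡ ℓ ≡ 3 (mod 8);*
- *N ∈ {15, 21, 24, 32, 36}.*

**Theorem 2.** *Let N be arbitrary.*

*(a) 2^{(ω−1)(d−1)} divides m_f. If 8 | N, then 2^{(ω+1)(d−1)} divides m_f.*

*(b) If L(f,1) = 0, then 2^d divides m_f.*

*(c) If d = 1 and N is a power of an odd prime, then m_f ≡ (3 − a₂(f))·L(f,1)/Ω (mod 2). Here Ω is the least positive real period of 2πi f(τ)dτ.*

These theorems have the following consequences.

1. Yazdani's conjecture holds. Moreover, outside odd prime power level there are no examples of dimension greater than 1, absolutely simple or not.

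2. The converse he expected holds. For example, the optimal curve isogenous to each of the following has odd modular degree:
   - y² + xy = x³ + ((c−1)/4)x² + 2^{k−6}x, where 2^k − c² is prime, k ≥ 7 and c ≡ 5 (mod 8);
   - y² = x³ + cx² − x, where c² + 4 is prime and c ≡ 1 (mod 4);
   - y² = x(x−16)(x−p), where p ≡ 3 (mod 8) and p − 16 are prime.

3. By Theorem 1 and (1), m_f ≡ r_f (mod 2) for every newform.

4. Kolyvagin and Logachev [KL] proved that L(f,1) ≠ 0 implies that A(ℚ) is finite. So odd modular degree implies rank 0 at every level and in every dimension. More generally, the analogue of Watkins's conjecture holds whenever rank A(ℚ) ≤ d.

For elliptic curves with r_f odd, the necessity of the congruences in (iii) is due to Yazdani; we reprove it. We do not give a list at odd prime power levels. Higher-dimensional examples do occur there, such as J₀(23).

## 2. Automorphisms and the modular degree

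Let B be a nonzero abelian subvariety of J over ℂ, and let φ: J → B^∨ be dual to the inclusion. Put

π(x) = φ(x − ∞), ψ = φφ^∨, m(B) = √(deg ψ).

Unless stated otherwise B = A^∨, so that π: X → A is defined over ℚ.

The first lemma refines the Atkin–Lehner argument of [CE, Y2, DK].

**Lemma 3.** *Let a finite group H ⊂ Aut X act trivially on B. Then t_h = π(h∞) defines a homomorphism t: H → B^∨ with π(hx) = π(x) + t_h, and*

|H|^{dim B} divides m(B)·|t(H)|.

*In particular, if m(B) is odd and H is a nontrivial 2-group, then dim B = 1, the map t is injective, and H acts freely on X.*

*Proof.* We have φh_* = φ. This gives π(hx) = π(x) + t_h, and hence t is a homomorphism.

Let ν: B^∨ → B^∨/t(H) and ρ: X → X/H be the quotient maps. The map νπ factors through ρ, so νφ = φ′ρ_* for some homomorphism φ′. Since ρ_*ρ^* = |H|,

νψν^∨ = |H|·φ′φ′^∨.

Taking degrees, |H|^{2 dim B} divides (m(B)|t(H)|)². The last assertion follows. ∎

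The second lemma rests on the classical description of the 2-torsion of a Prym variety.

**Lemma 4.** *Let w be an involution of X that acts as −1 on B and fixes a point x₀. Then ψ(B[2]) lies in the group generated by the points π(x) − π(x₀) with wx = x.*

*Proof.* Let P ∈ B[2] be the class of a divisor D. Since wP = P, we have wD − D = div h for a function h. Then h·w^*h is constant, and we scale h to make it 1. By Hilbert 90, h = g/w^*g for some function g.

Thus D + div g is a w-invariant divisor Σ n_x(x) of degree 0 representing P, and

ψ(P) = Σ n_x(π(x) − π(x₀)).

The map x ↦ π(x) + π(wx) is constant, equal to 2π(x₀). So the terms with wx ≠ x cancel in pairs. ∎

### The group of automorphisms

Let W ≅ (ℤ/2)^ω be the Atkin–Lehner group. If 8 ∤ N, put 𝒢 = W.

If 8 | N, let 𝒢 be generated by W and the involution u: τ ↦ τ + 1/2. Since u sends q to −q, it is defined over ℚ. It acts as −1 on newforms of level N, whose even-index coefficients vanish.

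In this case u′ = w_N u w_N is represented by the matrix (1, 0; N/2, 1). So ι = uu′ = (uw_N)² is represented by

M = (1 + N/4, 1/2; N/2, 1).

This matrix is not integral, but its trace is even, so M² = tr(M)M − 1 lies in Γ₀(N). Hence ⟨u, w_N⟩ is dihedral of order 8, with centre {1, ι}.

For odd Q, conjugating an Atkin–Lehner matrix (Qa, b; Nc, Qe) by u gives another one of determinant Q, because a and e are odd. So u commutes with the group W_odd of these w_Q. Also ι ∉ W_odd, since M is not a scalar multiple of an element of GL₂(ℤ₂). Therefore

𝒢 = ⟨u, w_N⟩ × W_odd, and |𝒢| = 2^{ω+2}.

In all cases the elements of 𝒢 are defined over ℚ and act on A^∨ through a character ε: 𝒢 → {±1}. From now on put **H = ker ε**.

**Proof of Theorem 2(a).** The 2-group H has order at least 2^{ω−1}, and order 2^{ω+1} if 8 | N. By Lemma 3, |H|^{d−1} divides m_f. ∎

We will use the following fixed points.

**(F1)** w_N fixes i/√N.

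**(F2)** For odd M, the matrix (M, −(M+1)/2; 2M, −M) represents w_M on both X₀(M) and X₀(2M). It sends ∞ to 1/2 and fixes τ_M = 1/2 + i/(2√M).

**(F3)** For odd ℓ, w_p has a fixed point on X₀(pℓ) if −p is a square mod ℓ, or if p = 2 and −1 is a square mod ℓ. To see this, take the kernel of the endomorphism √−p or 1 + i of a CM curve, together with an eigenline in the ℓ-torsion.

## 3. The central value

Put I_f(τ) = 2πi ∫_{i∞}^τ f(z)dz, so that I_f(0) = L(f,1). Over ℂ, the map π is given by the integrals I_{f^σ} of the conjugates of f, modulo periods.

For odd N, the Hecke relation

a₂(f)I_f(τ) = I_f(2τ) + I_f(τ/2) + I_f((τ+1)/2)

at τ = 0 gives

(2) I_f(1/2) = (a₂(f) − 2)L(f,1).

**Proof of Theorem 2(b).** Suppose first that ε(w_N) = 1. Then t_{w_N} = 0 by (F1), and Lemma 3 applied to ⟨w_N⟩ gives 2^d | m_f.

Now suppose ε(w_N) = −1. Since N > 4, the fixed points of w_N are the pairs (E, ker √−N), where √−N is an endomorphism of E with cyclic kernel [Og]. This means that End E has discriminant −4N, or that N ≡ 3 (mod 4) and End E has discriminant −N.

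Such a point is determined by j(E). So the fixed points of each discriminant form a single Galois orbit over ℚ. These orbits are represented by i/√N and by τ_N respectively.

By Shimura [Sh], L(f,1) = 0 implies L(g,1) = 0 for every conjugate g of f. If γ represents w_N, then I_g(γτ) = I_g(γ∞) − I_g(τ). Hence

2I_g(i/√N) = I_g(0) = 0.

For odd N, (F2) and (2) also give

2I_g(τ_N) = I_g(1/2) = 0.

So π vanishes at one point of each orbit. Since π is defined over ℚ, it vanishes at every fixed point. By Lemma 4, A^∨[2] ⊂ ker ψ. Thus 2^{2d} divides m_f². ∎

**Lemma 5.** *Let N be odd and let A = E be an elliptic curve. Then n = (3 − a₂(f))L(f,1)/Ω is an integer. If ω = 1, then m_f ≡ n (mod 2). If ε(w_N) = −1, then*

m_f ≡ n·#{h ∈ H : t_h ∈ E(ℝ)⁰} (mod 2).

*Proof.* For odd N > 1, the real locus X(ℝ) consists of 2^{ω−1} circles [Sn, §1.2].

The lines Re τ = 0 and Re τ = 1/2 map into X(ℝ), and each joins the cusp ∞ to the cusp 0. Neither contains an elliptic point of order 2, since the corresponding half-turn would exchange two inequivalent cusps. So both lines map locally injectively.

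They leave ∞ on opposite sides, q > 0 and q < 0. Together they therefore traverse one component C exactly once, and the only cusps on C are ∞ and 0. By (2), the map π: C → E(ℝ)⁰ = ℝ/Ωℤ has degree ±n.

Choose a regular value y ∈ E(ℝ)⁰. Its nonreal preimages occur in conjugate pairs, so m_f has the parity of the number of its real preimages. This proves the case ω = 1.

If ε(w_N) = −1, then W = H × ⟨w_N⟩. The circles hC for h ∈ H contain different cusps, so they are all the components of X(ℝ). If t_h ∈ E(ℝ)⁰, the number of preimages of y on hC is congruent to n mod 2. Otherwise it is 0. ∎

This proves Theorem 2(c).

## 4. Proof that (i) implies (iii)

Assume that m_f is odd and that N is not a power of an odd prime. Then H ≠ 1; note that if N is a power of 2, then 8 | N because X has positive genus.

By Lemma 3, A = E is an elliptic curve, t embeds H in E(ℚ), and H acts freely on X. In particular E has a rational point of order 2, and

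(3) every nontrivial element of 𝒢 with a fixed point has ε = −1.

Thus ε(w_N) = −1. It remains to determine N.

### Step 1. If 8 | N, then N = 24 or 32.

The group H is abelian of order 2^{ω+1}, and its squares lie in {1, ι}. So |H[2]| ≥ 2^ω, which forces ω ≤ 2.

If ω = 2, then E(ℚ) has a subgroup of order 8. It injects into the special fibre of the Néron model at 3. Good reduction allows at most 7 points, and additive reduction allows a 2-part of order at most 4. So 3 ∥ N.

Hence N = 2ᵃ or 3·2ᵃ. The curves X₀(8) and X₀(16) have genus 0. On X₀(48), the cusps u′(1/4) = 1/28 and u(1/4) = 3/4 coincide. So ι ∈ H fixes the cusp 1/4, contradicting (3). Therefore N = 24 or 32 | N.

Suppose 32 | N. Then s: τ ↦ τ + 1/4 normalizes Γ₀(N), and f|s = i f′, where f′ is the twist of f by the character of conductor 4. Twisting by this character takes level M into level lcm(M, 16). Applying this in both directions shows that f′ is a newform of level N.

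Assume f′ ≠ f. Then the elliptic curves E^∨ and s^*E^∨ in J are orthogonal, and both have modular degree m_f. Let B be their sum. Its polarization pulls back to the product polarization, so m(B) divides m_f² and is odd. But ι = (uw_N)² acts trivially on every newform, hence on the surface B. This contradicts Lemma 3.

So f′ = f, and s induces an automorphism of E of order 4. Thus E has the form y² = x³ + Dx. Since uw_N ∈ H, the curve E has a rational point of order 4. By [Si, Proposition X.6.1], E is y² = x³ + 4x, which has conductor 32.

From now on 8 ∤ N, so H ≅ (ℤ/2)^{ω−1}.

### Step 2. If p² | N for an odd prime p, then N = 36.

We use a geometric form of the twisting argument of [CE]. Let χ be the quadratic character mod p, with Gauss sum g(χ), and let S be the set of nonzero squares mod p.

Write T_a for translation by a/p. If γ ∈ Γ₀(N) has lower right entry δ, then T_a γ T_{aδ²}^{−1} ∈ Γ₀(N). Hence

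π′(τ) = Σ_{a∈S} π(τ + a/p)

defines a morphism X → E over ℂ.

Let η be the differential on E with π^*η = 2πi f dτ. Since aₙ(f) = 0 for p | n,

π′^*η = 2πi · ½(−f + g(χ)f_χ) dτ, where f_χ = Σ χ(n)aₙ(f)qⁿ.

Suppose f_χ is orthogonal to f. The trace along π kills forms orthogonal to f, so it sends π′^*η to −(m_f/2)η. Thus the endomorphism π′_*π^* of E acts on η by −m_f/2. This is impossible, as −m_f/2 is not an algebraic integer.

So f_χ and f have the same Hecke eigenvalues away from N. Hence E has complex multiplication by the quadratic field of conductor p. It then has no prime of multiplicative reduction. The argument applies to every odd prime dividing N, and the CM field is unique, so N = 4pᵇ.

Inertia at 2 acts through roots of unity of the CM field [ST, Theorem 6]. The action is nontrivial and tame, so it has order 3. Hence p = 3.

Finally, the Galois image on the 2-adic Tate module is a pro-2 group, because E has a rational point of order 2. So the ramification at 3 is tame, and b = 2.

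### Two-isogenies

From now on the odd part of N is squarefree. For the curve y² = x(x² + ax + b), put b′ = a² − 4b. Then

Δ = 16b²b′, j = 256(b + b′)³/(b²b′), −c₆ = 32a(2a² − 9b).

The quotient by (0,0) is obtained by replacing (a, b, b′) with (−2a, b′, 16b).

### Step 3. If 4 ∥ N, then N = 4p with p ≡ 5 (mod 8).

Conductor exponent 2 at 2 means either type IV with v(Δ_min) = 4, or type IV* with v(Δ_min) = 8. Since the reduction at 2 is additive, we can complete the square in a global minimal equation and bring it to the form above.

Then (v(b), v(b′)) is (0,0), (0,4), (1,2) or (2,0). The equation of the quotient curve has discriminant valuation 8, 16, 13 or 10 respectively. This must be ±4 mod 12, so only the first two cases occur. Hence one of the two curves has type IV, and a minimal equation with a and b odd.

In that equation substitute (x,y) ↦ (x+1, y+1):

y² + 2y = x³ + (3 + a)x² + (3 + 2a + b)x + (a + b).

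By Tate's algorithm, type IV requires 8 | b₈. Here b₈ ≡ −(3 + 2a + b)² (mod 8). So b ≡ 3 (mod 4), and therefore b′ ≡ 5 (mod 8).

Neither b nor b′ is a square, so each of the two curves has only one rational point of order 2. Thus |H| = 2 and N = 4p.

Up to sign, b and b′ are powers of p. They are not both divisible by p, because the reduction at p is multiplicative. Since b′ ≠ ±1, we get b = −1. So b′ = a² + 4 is a positive power of p congruent to 5 mod 8. Hence p ≡ 5 (mod 8).

### Step 4. If 2 ∥ N, then N = 2p with p ≡ 7 (mod 16).

By (F2) and (3), ε(w_{N/2}) = −1. So ε(w₂) = 1, and the reduction at 2 is nonsplit. Since H embeds in E[2], we have ω ≤ 3.

Suppose N = 2pℓ, and label the odd primes so that H = ⟨w₂, w_p⟩. In the Deligne–Rapoport model at ℓ, the cusps h∞ for h ∈ H reduce to smooth points on the component containing ∞. So t(H) = E[2] reduces into the identity component of the Néron model at ℓ. Reduction is injective on E[2], but a one-dimensional torus has only one point of order 2. This is a contradiction.

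Thus N = 2p. By (F3) and (3), both −1 and −2 are nonsquares mod p. So p ≡ 7 (mod 8).

Since v(j) < 0, either v(b) − v(b′) ≥ 5 or v(b′) − v(b) ≥ 9. Passing to the quotient curve if necessary, assume the former. Scale so that a, b ∈ ℤ and no prime r satisfies both r² | a and r⁴ | b. Then every odd prime dividing bb′ is a prime of bad reduction.

From a² = b′ + 4b we get v(b) ≥ 2v(a) + 5. Hence

−c₆ = 64a³(1 − 9b/(2a²)) ∈ a·(ℚ₂^×)².

Nonsplit reduction means that −c₆ ∈ 5·(ℚ₂^×)². So v(a) is even, and our scaling forces v(a) = 0. Thus a ≡ 5 (mod 8) and b′ ≡ 9 (mod 16). Since ±b′ is a power of p, we cannot have p ≡ −1 (mod 16).

### Step 5. If N is odd, then N = 15, N = 21, or N = pℓ with p ≡ ℓ ≡ 3 (mod 8).

By Lemma 5, n is odd and the 2-group {h ∈ H : t_h ∈ E(ℝ)⁰} is trivial. So |H| = 2, and N is a product of two primes.

The reduction at 2 is ordinary, since E has a rational point of order 2. So a₂(f) = ±1. The rational point

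π(0) = nΩ/(3 − a₂(f)) ∈ E(ℝ)⁰

has order 3 − a₂(f). Since t(H) is not contained in E(ℝ)⁰,

E(ℚ) ⊃ ℤ/2 × ℤ/(3 − a₂(f)).

For a minimal equation, the 2-division cubic x³ + b₂x² + 8b₄x + 16b₆ has integer roots and discriminant 2⁸Δ. Also b₂ ≡ 1 (mod 4). So one root is 3 mod 4. The other two are divisible by 4, and their difference has valuation 4. Thus E has the equation

y² = x(x − a)(x − b), with gcd(a,b) = 1, a ≡ 3 (mod 4), v(b) = 4.

Here N is the product of the odd primes dividing ab(a − b). A minimal equation is

y² + xy = x³ − ((a + b + 1)/4)x² + (ab/16)x.

Counting points mod 2 gives a₂(f) = 1 if a ≡ 3 (mod 8), and a₂(f) = −1 if a ≡ 7 (mod 8).

*Case a ≡ 3 (mod 8).* Neither a nor a − b is ±1, so b = ±16. After a translation, b = 16. Let p be the prime dividing a, and ℓ the prime dividing a − 16.

The tangent slopes at the node mod ℓ are ±4, so ε(w_ℓ) = −1. Hence ε(w_p) = 1, and the slopes ±√−16 at the node mod p are not in 𝔽_p. So p ≡ 3 (mod 4).

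Since a = ±p^k ≡ 3 (mod 8), it follows that p ≡ 3 (mod 8) and a > 0. If a > 16, then a − 16 is a power of ℓ, so ℓ ≡ 3 (mod 8). Otherwise (p, ℓ) = (3, 13) or (11, 5). In both cases −p is a square mod ℓ, contradicting (F3) and (3).

*Case a ≡ 7 (mod 8).* Now E has a rational point of order 4. A translation gives the equation y² = x(x + α²)(x + β²), with α > β > 0 coprime. Exactly one of α², β², α² − β² is even, and it has valuation 4.

So one of the pairs {α, β} and {(α+β)/2, (α−β)/2} has the form {c, 4e}, with c and e odd, positive and coprime. The four odd integers

c, e, |c − 4e|, c + 4e

are pairwise coprime, and their prime factors are those of N. Two of them must therefore equal 1. This leaves (c,e) = (1,1), (3,1) or (5,1), which give N = 15, 21 and 15. ∎

## 5. Proof that (iii) implies (ii)

At the five exceptional levels X has genus 1, so r_f = 1. For the three families, we show that J has room for only one newform that is Eisenstein mod 2.

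### Counting trivial composition factors

For a finite 𝔽₂[Gal(ℚ̄/ℚ)]-module V, let e(V) be its number of trivial composition factors. For an abelian variety B over ℚ, put e(B) = e(B[2]). This is additive in products, and it is an isogeny invariant by the Brauer–Nesbitt theorem.

**Proposition 6.** *If N belongs to one of the three families in Theorem 1, then e(J₀(N)) ≤ 2.*

This proposition suffices. Under (iii) we have e(A_f) = 2. If r_f were even, f would be congruent mod 2 to an element of S_f^⊥. The Deligne–Serre lifting lemma [DS, Lemme 6.11] would then give a newform g ≠ f, of level dividing N, congruent to f away from N modulo a prime above 2. By Chebotarev and Brauer–Nesbitt, e(A_g) > 0. Then e(J) ≥ e(A_f) + e(A_g) > 2, a contradiction.

**Lemma 7.** *Let w be a nontrivial involution of X defined over ℚ, with set of geometric fixed points Φ. Then*

e(J) = 2e(Jac(X/w)) + e(𝔽₂^Φ) − 2.

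*Proof.* The cover X∖Φ → (X∖Φ)/w is étale of degree 2. The direct image of the constant sheaf 𝔽₂ is therefore an extension of 𝔽₂ by 𝔽₂. Take compactly supported étale Euler characteristics in the Grothendieck group of Galois modules:

2 − [J[2]] − [𝔽₂^Φ] = 2(2 − [Jac(X/w)[2]] − [𝔽₂^Φ]).

Now count trivial factors. ∎

### Eisenstein newforms

Call a newform g of squarefree level M *Eisenstein* if e(A_g) > 0. For some prime λ | 2 of its coefficient field, the mod λ representation then has a trivial constituent. Its determinant is trivial, so its semisimplification is trivial. Thus, for primes r,

(4) a_r(g) ≡ 0 (mod λ) if r ∤ 2M, and a_r(g) ≡ 1 (mod λ) if r | 2M.

For r | M this holds because a_r(g) = ±1. For r = 2 ∤ M it follows from theorems of Deligne and Fontaine [Ed, Theorems 2.5, 2.6]. They say that the local representation at 2 is irreducible if a₂(g) ≡ 0, and otherwise has an unramified quotient with Frobenius eigenvalue a₂(g).

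At prime level M, the Eisenstein ideal has index equal to the numerator of (M−1)/12 [Ma, II, Proposition 9.7]. Hence

(5) there is no Eisenstein newform of prime level M unless M ≡ 1 (mod 8).

Now let M = ℓp with p odd; we allow ℓ = 2. Define

𝓔 = (ℓ−1)/24 + Σ_{n≥1} (Σ_{k|n, ℓ∤k} k) qⁿ ∈ M₂(Γ₀(ℓ)),

G = 𝓔(τ) − 𝓔(pτ) = 𝓔 − p⁻¹𝓔|w_p.

The form G has constant term 0 and Dirichlet series ζ(s)ζ(s−1)(1 − ℓ^{1−s})(1 − p^{−s}). Comparing Euler factors using (4), every Eisenstein newform g of level ℓp satisfies g ≡ G (mod λ).

Choose a ℤ-linear map θ from the ring of integers of the coefficient field to ℤ, with θ(1) odd and θ(λ) ⊂ 2ℤ. Then F = Σ θ(aₙ(g))qⁿ is a linear combination of the conjugates of g. Consequently:

(6) F is a cusp form with the same w_p-eigenvalue as g, and K = (G − F)/2 has q-expansion in ℤ[[q]].

We use the q-expansion principle in the following form ([Ka, Chapter II], [DI, §12.3]).

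**(Q)** Suppose a modular form on Γ₀(M) has q-expansion in ℤ₍₂₎[[q]]. Let E be an elliptic curve over a torsion-free ℤ₍₂₎-algebra R, with generating differential η and a subgroup C ≅ μ_M. Then the value of the form at (E, C, η) lies in R.

### Proof of Proposition 6 for N = 4p

Here p ≡ 5 (mod 8). Suppose there is an Eisenstein newform of level 2p, and form K as in (6) with ℓ = 2.

Apply (Q) to the Tate curve with the subgroup μ₂ × ⟨q^{1/p}⟩. This subgroup is isomorphic to μ_{2p} after adjoining a primitive p-th root of unity. We conclude that K|w_p has 2-integral q-expansion. But its constant term is

(p − p⁻¹)/48,

which has valuation −1. This contradiction and (5) give e(J₀(2p)) = 0.

The double cover X₀(4p) → X₀(2p) is branched at exactly four points: two cusps and the two elliptic points of order 2. Lemma 7 gives e(J₀(4p)) ≤ 0 + 4 − 2 = 2.

### Proof of Proposition 6 for the other two families

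Write N = ℓp. Either ℓ = 2 and p ≡ 7 (mod 16), or ℓ ≡ p ≡ 3 (mod 8). In the second case, use quadratic reciprocity to label the primes so that −p is a square mod ℓ. In both cases ℓ splits in k = ℚ(√−p).

Let Φ be the fixed set of w_p. By Lemma 7 it suffices to prove the following two claims.

**Claim 1: e(𝔽₂^Φ) ≤ 4.**

The fixed points are the triples (E, ker √−p, C_ℓ), where End E is 𝒪_k or ℤ[√−p], and C_ℓ is a subgroup of order ℓ stable under √−p.

If ℓ is odd, each of the two orders gives two choices of C_ℓ, namely the kernels of the two primes above ℓ.

If ℓ = 2, the order 𝒪_k gives three choices: those two kernels and the remaining subgroup of order 2. The order ℤ[√−p] gives one choice.

In each case Φ splits into four families stable under Gal(k̄/k). By the theory of complex multiplication, this group acts on each family through the regular action of the class group of the order.

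The class number h(−p) is odd, and h(−4p) is h(−p) or 3h(−p). The regular 𝔽₂-representation of a group of odd order has exactly one trivial composition factor. So 𝔽₂^Φ has four trivial factors over k, and at most four over ℚ.

**Claim 2: e(Jac(X/w_p)) = 0.**

Suppose not. By (5), there is an Eisenstein newform of level ℓp with w_p-eigenvalue +1. Take F and K as in (6). We will contradict (Q) at a point x = (E, ker √−p, C_ℓ) of Φ.

Work over the ring of integers R of ℚ̄₂, over which every CM curve has good reduction.

If ℓ = 2, choose End E = 𝒪_k. The reduction is ordinary, so v(j(E)) = 0. Take C₂ to be the subgroup μ₂ of E.

If ℓ is odd, choose End E = ℤ[√−p] and either stable subgroup C_ℓ. We claim that v(j(E)) = 4.

To see this, note that E is 2-isogenous to a curve E₁ with End E₁ = 𝒪_k. If p = 3, then j(E₁) = 0. Otherwise E₁ is defined over the maximal unramified extension of ℚ₂, where inertia acts through ±1 [ST, Theorem 6]. So a quadratic twist of E₁ has good reduction there. The reduction is supersingular because 2 is inert in k. Hence the Weierstrass coefficient a₁ is divisible by 2, and 16 | c₄. In either case v(j(E₁)) ≥ 12.

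The standard parametrization of X₀(2) gives

j(E₁) = (s + 256)³/s², j(E) = (s + 16)³/s

for some s. If v(s) ≠ 8, the first formula gives v(j(E₁)) < 8. So v(s) = 8, and v(j(E)) = 4 as claimed.

For both choices of x, the level subgroup is isomorphic to μ_N over R, and v(c₄(E)) = v(j(E))/3 ≤ 4/3. Fix a generating differential of E, and use it to evaluate modular forms at x.

Put Θ = 24𝓔/(ℓ − 1). Its q-expansion lies in 1 + 4qℤ₍₂₎[[q]]. So Θ² is congruent mod 8 to the level one series E₄ = 1 + 240q + ⋯. By (Q), Θ(x)² ≡ c₄(E) (mod 8). Hence

v(Θ(x)) ≤ 2/3.

The point x is not elliptic, and w_p acts as −1 on the cotangent space at x. So (h|w_p)(x) = −h(x) for every weight 2 form h. In particular F(x) = 0 and G(x) = (1 + p⁻¹)𝓔(x). Therefore

K(x) = (p + 1)(ℓ − 1)Θ(x)/(48p).

In both families v((p+1)(ℓ−1)) = 3. Thus

v(K(x)) ≤ 3 − 4 + 2/3 < 0,

contradicting (Q). This proves Claim 2 and Proposition 6. ∎

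We have shown that (i) implies (iii) and that (iii) implies (ii). By (1), (ii) implies (i). This completes the proof of Theorem 1. ∎
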